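\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\dint}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Large deviations in Schatten balls]{A short proof of the Sanov-type theorem for Schatten balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n$ be a self-adjoint $(n\times n)$-matrix whose law is the uniform distribution on the Schatten $p$-ball or the cone measure on its boundary. Kabluchko, Prochno and Th\"ale showed that the spectral measure of $n^{1/p}Z_n$ satisfies a large deviations principle with speed $n^2$. We give a short proof that treats both laws and all $0<p\leq+\infty$ at once. It starts from Weyl's integration formula and uses no earlier large deviations result. Its main tool is the fact that the Vandermonde determinant of an ordered vector does not decrease when another ordered vector is added. The same argument covers the singular values of non self-adjoint matrices.
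\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{General introduction}

The unit balls of the Schatten classes are the matrix versions of the $\ell_p^n$-balls, and questions about the coordinates of a random point in the latter become questions about the spectrum of a random matrix in the former. On the commutative side, Kim and Ramanan \cite{KR} proved a large deviations principle (LDP) for the empirical measure of the coordinates of a random point on an $\ell_p^n$-sphere. The matrix counterpart is due to Kabluchko, Prochno and Th\"ale \cite{KPT}. Its rate function is a logarithmic energy, as in the work of Ben Arous and Guionnet \cite{BAG} and of Hiai and Petz \cite{HP} on log-gases. Kaufmann and Th\"ale \cite{KT} later treated more general radial distributions, Juhos, Kabluchko and Prochno \cite{JKP} passed to rectangular matrices, and Wang and Zeng \cite{WZ} built on the theorem to find the volume asymptotics of intersections and differences of Schatten balls. We refer to \cite{Prochno} for a survey of the area.

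The proof in \cite{KPT} represents the eigenvalues as a randomly rescaled log-gas with potential $|x|^p$. The scaling factor involves the empirical $p$-th moment, which is not a weakly continuous function of the empirical measure. Most of the work therefore goes into a joint LDP for the measure and its moment \cite[Theorem 4.1]{KPT}, which requires an approximation by measures with regular densities and a proof of exponential tightness. One contraction then gives the result for the cone measure. A second one, combined with an LDP for beta variables, gives it for the ball. The treatment of rectangular matrices also passes through a joint LDP, see \cite[Proposition 6.15]{JKP}.

The aim of this note is to show that these stages can be omitted if one stays inside the ball. There the eigenvalue density is a power of the Vandermonde determinant, and all spectral measures lie in one compact set. For the upper bound we replace the density by its maximum. For the lower bound we integrate it over one explicit simplex. This simplex is built directly from the target measure, which is neither truncated nor smoothed, and it serves for the ball and for the cone measure alike.

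Several ingredients are borrowed. Cutting off the singularity of the logarithm in the upper bound is standard. Quantiles with ordered perturbations come from the lower bound of Ben Arous and Guionnet \cite{BAG}, see also \cite[Section 2.6.1]{AGZ}. The idea that one outlier can carry a missing part of the $p$-th moment is taken from \cite[Section 4.2]{KPT}. The extremal property of the Ullman distribution, which identifies the constant in the rate function, is classical (see \cite[Section IV.5]{ST} and \cite[Proposition 5.3.4]{HP}), as is its representation as a mixture of arcsine laws (see \cite{VA}); we include a proof for completeness. Our contribution is the direct route, together with the observation that the radial projection, the outlier and the perturbation are all controlled by the single inequality \eqref{eq:monotone} below.

\subsection{Results for self-adjoint matrices}

For $\beta=1,2,4$ let $\F_\beta$ stand for the real numbers, the complex numbers and the quaternions, respectively. We write $\mathscr H_n(\F_\beta)$ for the real vector space of self-adjoint $(n\times n)$-matrices over $\F_\beta$, and $\lambda(A)=(\lambda_1(A),\ldots,\lambda_n(A))$ for the eigenvalues of such a matrix in non-decreasing order. For $0<p\leq+\infty$ let $\|A\|_{S_p}$ be the $\ell_p$-(quasi-)norm of $\lambda(A)$ and put
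\[
\B^n_{p,\beta}:=\{A\in\mathscr H_n(\F_\beta):\|A\|_{S_p}\leq1\}.
\]
If $Y$ is uniformly distributed on $\B^n_{p,\beta}$, the law of $Y/\|Y\|_{S_p}$ is called the cone measure.

Let $\cM(\R)$ be the set of Borel probability measures on $\R$, with the weak topology. For $p<+\infty$ define
\begin{gather*}
K_p:=\Big\{\mu\in\cM(\R):\int_\R|x|^p\,\mu(\dint x)\leq1\Big\},\\
b_p:=\bigg(\frac{p\sqrt\pi\,\Gamma(\frac p2)}{\Gamma(\frac{p+1}2)}\bigg)^{1/p},
\qquad
\sigma_p:=\log\frac{b_p}2-\frac1{2p}
=\frac1p\log\bigg(\frac{\sqrt\pi\,p\,\Gamma(\frac p2)}{2^p\sqrt e\,\Gamma(\frac{p+1}2)}\bigg).
\end{gather*}
For $p=+\infty$ we read $1/p$ as $0$ and set $K_\infty:=\{\mu:\mu([-1,1])=1\}$, $b_\infty:=1$ and $\sigma_\infty:=-\log2$. Finally, for $\mu\in K_p$ let
\[
\Sigma(\mu):=\int_\R\int_\R\log|x-y|\,\mu(\dint x)\,\mu(\dint y)\in[-\infty,+\infty).
\]
The following statement comprises Theorems 1.1 and 1.3 of \cite{KPT}.

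\begin{thm}\label{thm:main}
Let $0<p\leq+\infty$ and $\beta\in\{1,2,4\}$. Suppose that the law of $Z_n$ is the uniform distribution on $\B^n_{p,\beta}$ or the cone measure. Then
\[
\mu_n:=\frac1n\sum_{i=1}^n\delta_{n^{1/p}\lambda_i(Z_n)}
\]
satisfies an LDP on $\cM(\R)$ with speed $n^2$ and good rate function
\[
\mathscr I(\mu):=
\begin{cases}
\frac\beta2\big(\sigma_p-\Sigma(\mu)\big)&:\mu\in K_p\\
+\infty&:\mu\notin K_p.
\end{cases}
\]
\end{thm}

Let $U$ and $\Theta$ be independent and uniformly distributed on $(0,1)$ and $(0,2\pi)$, respectively, and let $\gamma_p$ be the law of $b_pU^{1/p}\cos\Theta$. This is the Ullman distribution on $[-b_p,b_p]$ if $p<+\infty$ and the arcsine distribution if $p=+\infty$. We also recover the law of large numbers \cite[Corollary 1.4]{KPT}.

\begin{cor}\label{cor:LLN}
In the setting of Theorem \ref{thm:main}, almost surely $\mu_n\to\gamma_p$ weakly.
\end{cor}

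\subsection{Results for non self-adjoint matrices}

On the space $\Mat_n(\F_\beta)$ of all $(n\times n)$-matrices, the Schatten $p$-ball and its cone measure are defined in the same way from the singular values $s_1(A)\leq\ldots\leq s_n(A)$. We regard $\cM(\R_+)$, where $\R_+=[0,+\infty)$, as a closed subset of $\cM(\R)$. The next result is \cite[Theorem 1.5]{KPT}.

\begin{thm}\label{thm:nsa}
Let $0<p\leq+\infty$ and $\beta\in\{1,2,4\}$. Suppose that the law of $Z_n$ is the uniform distribution on the Schatten $p$-ball of $\Mat_n(\F_\beta)$ or its cone measure. Then $\frac1n\sum_{i=1}^n\delta_{n^{2/p}s_i^2(Z_n)}$ satisfies an LDP on $\cM(\R_+)$ with speed $n^2$ and good rate function
\[
\mathscr J(\mu):=
\begin{cases}
\frac\beta2\big(2\sigma_p-\Sigma(\mu)\big)&:\mu\in K_{p/2}\\
+\infty&:\mu\notin K_{p/2}.
\end{cases}
\]
\end{thm}

\begin{rmk}
For $p=+\infty$ the additive constant is $\lim_{p\to\infty}\beta\sigma_p=-\beta\log2$. The arXiv version of \cite{KPT} describes it as this limit too, but misprints the value as $-\frac\beta2\log2$.
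\end{rmk}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the terminology and records a continuity property of the energy. Section \ref{sec:density} contains the eigenvalue density and the plan of the proof of Theorem \ref{thm:main}, whose three steps occupy Sections \ref{sec:upper}--\ref{sec:constant}. Corollary \ref{cor:LLN} and Theorem \ref{thm:nsa} are proved in Sections \ref{sec:LLN} and \ref{sec:nsa}.

\section{Large deviations and logarithmic energy}\label{sec:prelim}

Random elements $\xi_n$ of a metric space $M$ satisfy an LDP with speed $n^2$ and good rate function $\mathscr I:M\to[0,+\infty]$ if the sets $\{\mathscr I\leq\alpha\}$, $\alpha\in\R$, are compact and
\[
\limsup_{n\to\infty}\frac1{n^2}\log\Pro[\xi_n\in F]\leq-\inf_F\mathscr I,
\qquad
\liminf_{n\to\infty}\frac1{n^2}\log\Pro[\xi_n\in G]\geq-\inf_G\mathscr I
\]
for all closed $F\subseteq M$ and all open $G\subseteq M$. As usual, $\inf\varnothing=+\infty$ and $\sup\varnothing=-\infty$.

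For $\mu,\nu\in K_p$ and $\eps\geq0$ put
\[
\Sigma_\eps(\mu,\nu):=\int_\R\int_\R\log(|x-y|+\eps)\,\mu(\dint x)\,\nu(\dint y),
\qquad
\Sigma_\eps(\mu):=\Sigma_\eps(\mu,\mu).
\]
These numbers are finite for $\eps>0$. By monotone convergence they decrease to $\Sigma_0(\mu,\nu)$ and $\Sigma(\mu)$ as $\eps\downarrow0$.

\begin{lemma}\label{lem:compact}
The set $K_p$ is compact, and $\mu\mapsto\Sigma_\eps(\mu)$ is continuous on $K_p$ for each $\eps>0$. In particular, $\Sigma=\inf_{\eps>0}\Sigma_\eps$ is upper semi-continuous on $K_p$.
\end{lemma}

\begin{proof}
Since $K_\infty$ is a closed subset of $K_1$, we may take $p<+\infty$. The set $K_p$ is closed by the portmanteau theorem and tight by Markov's inequality, hence compact. The continuous function $\log(|x-y|+\eps)$ has square at most $C_{p,\eps}(1+|x|^p+|y|^p)$, so it is uniformly integrable with respect to the measures $\mu\otimes\mu$, $\mu\in K_p$. As $\mu\mapsto\mu\otimes\mu$ is weakly continuous, the claim follows.
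\end{proof}

\section{Eigenvalue density, monotonicity and strategy of the proof}\label{sec:density}

\subsection{Eigenvalue density and monotonicity}

Let $W_n:=\{x\in\R^n:x_1\leq\ldots\leq x_n\}$ be the convex cone of ordered vectors. For $x\in\R^n$ write
\[
\Delta(x):=\prod_{i<j}|x_j-x_i|,\qquad
L(x):=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad
\|x\|:=\Big(\frac1n\sum_{i=1}^n|x_i|^p\Big)^{1/p},
\]
with $\|x\|:=\max_i|x_i|$ if $p=+\infty$, and let
\[
B_n:=\{x\in W_n:\|x\|\leq1\}=\{x\in W_n:L(x)\in K_p\}.
\]
Weyl's integration formula \cite[Proposition 4.1.1]{AGZ} states that the image of Lebesgue measure on $\mathscr H_n(\F_\beta)$ under $A\mapsto\lambda(A)$ is a constant multiple of $\Delta(x)^\beta\,\dint x$ on $W_n$. Hence, if $Y$ is uniform on $\B^n_{p,\beta}$, the vector $X:=n^{1/p}\lambda(Y)$ has density proportional to $\Delta^\beta$ on $B_n$, and $\|X\|=\|Y\|_{S_p}$. Set $\Phi(x):=x$ in the case of the uniform distribution, and $\Phi(x):=x/\|x\|$, $\Phi(0):=0$, in the case of the cone measure. In both cases $\mu_n$ has the law of $L(\Phi(X))$. Thus, for Borel sets $A\subseteq\cM(\R)$,
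\begin{equation}\label{eq:ratio}
\Pro[\mu_n\in A]=\frac{V_n(A)}{V_n(\cM(\R))},
\qquad\text{where}\quad
V_n(A):=\int_{B_n}\ind_{\{L(\Phi(x))\in A\}}\,\Delta(x)^\beta\,\dint x.
\end{equation}

When two ordered vectors are added, their gaps add up. Therefore
\begin{equation}\label{eq:monotone}
\Delta(x+t)\geq\Delta(x)\qquad\text{for all }x,t\in W_n.
\end{equation}

\subsection{Strategy of the proof}

We estimate $V_n$ and normalize only at the end.

\vskip2mm\noindent
\textbf{Step 1:} By \eqref{eq:monotone}, radial projection does not decrease $\Delta$. So $V_n$ is bounded by a maximum of $\Delta^\beta$ times a negligible volume, and compactness gives the upper bound.

\vskip2mm\noindent
\textbf{Step 2:} Given $\mu\in K_p$, we take its quantiles, move the last one to the right until the vector is close to the unit sphere, and add all small ordered vectors. By \eqref{eq:monotone}, neither operation decreases $\Delta$. Integration over the resulting simplex gives the lower bound.

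\vskip2mm\noindent
\textbf{Step 3:} We check that $\max_{K_p}\Sigma=\sigma_p$. The first two steps then also determine the denominator in \eqref{eq:ratio}.

\section{Step 1 -- The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For every closed set $F\subseteq\cM(\R)$,
\[
\limsup_{n\to\infty}\frac1{n^2}\log V_n(F)\leq\frac\beta2\sup_{F\cap K_p}\Sigma.
\]
\end{proposition}

\begin{proof}
Call the left-hand side $\ell$. We may assume that $\ell>-\infty$ and pass to a subsequence along which $V_n(F)>0$ and $n^{-2}\log V_n(F)\to\ell$. Let $y^{(n)}$ maximize $\Delta$ on the non-empty compact set $\{y\in B_n:L(y)\in F\}$. For $x\in B_n$ we have $\Phi(x)\in B_n$ and $\Phi(x)-x\in W_n$, so $\Delta(x)\leq\Delta(\Phi(x))$ by \eqref{eq:monotone}. Since $B_n\subseteq[-n^{1/p},n^{1/p}]^n$, we get
\begin{equation}\label{eq:upper}
V_n(F)\leq(2n^{1/p})^n\,\Delta(y^{(n)})^\beta.
\end{equation}
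Moreover, for $\eps>0$ and every $y\in\R^n$,
\[
2\log\Delta(y)\leq\sum_{i\neq j}\log(|y_i-y_j|+\eps)=n^2\,\Sigma_\eps(L(y))-n\log\eps.
\]
By Lemma \ref{lem:compact}, along a further subsequence $L(y^{(n)})$ converges to some $\mu\in F\cap K_p$, and $\Sigma_\eps(L(y^{(n)}))\to\Sigma_\eps(\mu)$ for each $\eps>0$. Hence $\ell\leq\frac\beta2\Sigma_\eps(\mu)$. Now let $\eps\downarrow0$.
\end{proof}

\section{Step 2 -- The lower bound}\label{sec:lower}

In this section we fix $\mu\in K_p$ with $\Sigma(\mu)>-\infty$. Its quantile function $Q:(0,1)\to\R$, given by $Q(u):=\inf\{x:\mu((-\infty,x])\geq u\}$, is non-decreasing and maps Lebesgue measure to $\mu$. Define $q=q^{(n)}\in W_n$ by
\[
q_i:=Q\Big(\frac i{n+1}\Big),\qquad i=1,\ldots,n.
\]

\begin{lemma}\label{lem:quantiles}
We have $\|q\|\leq(1+\frac1n)^{1/p}$ and $\liminf\limits_{n\to\infty}n^{-2}\log\Delta(q)\geq\frac12\Sigma(\mu)$.
\end{lemma}

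\begin{proof}
Let $I_k:=(\frac k{n+1},\frac{k+1}{n+1})$ for $0\leq k\leq n$. The first claim is clear for $p=+\infty$. For $p<+\infty$, note that $|Q|\geq|q_i|$ on $I_{i-1}$ if $q_i<0$, and on $I_i$ if $q_i\geq0$. These $n$ intervals are distinct, because the negative $q_i$ come first. Hence
\[
\sum_{i=1}^n|q_i|^p\leq(n+1)\int_0^1|Q(u)|^p\,\dint u\leq n+1.
\]

The function $g(u,v):=\log|Q(u)-Q(v)|$ is symmetric and integrable on $(0,1)^2$, with integral $\Sigma(\mu)$. If $i<j$ and $(u,v)\in I_i\times I_{j-1}$, then $Q(u)$ and $Q(v)$ lie in $[q_i,q_j]$, so $g(u,v)\leq\log(q_j-q_i)$. Integrating over these disjoint squares gives
\[
\frac{\log\Delta(q)}{(n+1)^2}\geq\int_{D_n}g(u,v)\,\dint u\,\dint v,
\qquad
D_n:=\bigcup_{1\leq i<j\leq n}I_i\times I_{j-1}.
\]
Since $\ind_{D_n}\to\ind_{\{u<v\}}$ almost everywhere, the integral tends to $\frac12\Sigma(\mu)$ by dominated convergence.
\end{proof}

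\begin{proposition}\label{prop:lower}
For every open set $G\subseteq\cM(\R)$ containing $\mu$,
\[
\liminf_{n\to\infty}\frac1{n^2}\log V_n(G)\geq\frac\beta2\Sigma(\mu).
\]
\end{proposition}

\begin{proof}
By the intermediate value theorem there is $\tau_n\geq0$ such that $a:=q+(0,\ldots,0,\tau_n)$ satisfies $\|a\|=\max\{\|q\|,1\}$. Lemma \ref{lem:quantiles} shows that $\|a\|\to1$. The simplex
\[
S_n:=\Big\{a+t:\frac1n\leq t_1\leq\ldots\leq t_n\leq\frac2n\Big\}
\]
has volume $1/(n^n\,n!)$. It is contained in $q+W_n\subseteq W_n$, so $\Delta\geq\Delta(q)$ on $S_n$ by \eqref{eq:monotone}. We claim that for every choice of points $x^{(n)}\in S_n$,
\begin{itemize}
\item[(a)] $\|x^{(n)}\|\to1$,
\item[(b)] $L(c_nx^{(n)})\to\mu$ whenever $c_n\to1$.
\end{itemize}
Part (a) follows from $\|a\|\to1$ and $\|x^{(n)}-a\|\leq2/n$, because $\|\cdot\|^{\min\{p,1\}}$ satisfies the triangle inequality. For (b), observe that $L(c_nx^{(n)})$ is the image of Lebesgue measure on $(0,1)$ under $u\mapsto c_nx^{(n)}_{\lceil nu\rceil}$. For fixed $u$ and large $n$ we have $\lceil nu\rceil<n$, and so $x^{(n)}_{\lceil nu\rceil}$ is within $2/n$ of $Q(\lceil nu\rceil/(n+1))$. These maps therefore converge to $Q$ at every continuity point of $Q$, hence almost everywhere, and (b) follows.

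Put $r_n:=\max_{x\in S_n}\|x\|$ and $E_n:=r_n^{-1}S_n\subseteq B_n$. By (a), $r_n\to1$. For $x\in S_n$ the point $\Phi(x/r_n)$ is either $x/r_n$ or $x/\|x\|$. So (a) and (b) give $L(\Phi(y^{(n)}))\to\mu$ for every choice of $y^{(n)}\in E_n$. As the choice is arbitrary, for all large $n$ we have $L(\Phi(y))\in G$ for every $y\in E_n$. For these $n$, the homogeneity of $\Delta$ yields
\begin{equation}\label{eq:lower}
V_n(G)\geq\int_{E_n}\Delta(y)^\beta\,\dint y\geq\frac{r_n^{-n-\beta n(n-1)/2}}{n^n\,n!}\,\Delta(q)^\beta.
\end{equation}
The fraction is $e^{o(n^2)}$, and Lemma \ref{lem:quantiles} finishes the proof.
\end{proof}

\section{Step 3 -- The normalizing constant}\label{sec:constant}

The two bounds already give the LDP with $\sup_{K_p}\Sigma$ in place of $\sigma_p$. The following classical fact identifies this number.

\begin{lemma}\label{lem:ullman}
The measure $\gamma_p$ is the unique maximizer of $\Sigma$ on $K_p$, and $\Sigma(\gamma_p)=\sigma_p$.
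\end{lemma}

\begin{proof}
For $p<+\infty$ we have $\E U=1/2$ and $\E|\cos\Theta|^p=2/b_p^p$, so $\gamma_p$ has $p$-th absolute moment $1$. Thus $\gamma_p\in K_p$, which is also clear for $p=+\infty$. We first show that
\begin{equation}\label{eq:mixed}
\Sigma_0(\mu,\gamma_p)\leq\sigma_p=\Sigma(\gamma_p)\qquad\text{for all }\mu\in K_p.
\end{equation}
With $h(s):=\arcosh(\max\{s,1\})$, the potential of the arcsine law is
\[
\E\log|x-r\cos\Theta|=\log\frac r2+h\Big(\frac{|x|}r\Big),\qquad x\in\R,\ r>0.
\]
Indeed, choose $w\in\C$ with $|w|\geq1$ and $w+1/w=2x/r$. Then $x-r\cos\theta=\frac r{2w}(w-e^{i\theta})(w-e^{-i\theta})$, and $\E\log|w-e^{\pm i\Theta}|=\log|w|=h(|x|/r)$. Taking $r=1$ proves \eqref{eq:mixed} for $p=+\infty$. For $p<+\infty$, we take $r=b_pU^{1/p}$ and average over $U$:
\[
\int_\R\log|x-y|\,\gamma_p(\dint y)=\log\frac{b_p}2-\frac1p+\int_0^1h\Big(\frac{|x|}{b_pu^{1/p}}\Big)\,\dint u.
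\]
Extending the last integral to $(0,+\infty)$ can only increase it, and does not change it if $|x|\leq b_p$. By the substitution $u=(s|x|/b_p)^p$ and an integration by parts, the extended integral equals
\[
\frac{|x|^p}{b_p^p}\int_0^1ps^{p-1}\arcosh\frac1s\,\dint s
=\frac{|x|^p}{b_p^p}\int_0^1\frac{s^{p-1}}{\sqrt{1-s^2}}\,\dint s
=\frac{|x|^p}{2p}.
\]
So $\int_\R\log|x-y|\,\gamma_p(\dint y)\leq\sigma_p+(|x|^p-1)/(2p)$, with equality on $[-b_p,b_p]$. Integrating against $\mu$ and against $\gamma_p$ gives \eqref{eq:mixed}.

Now let $\mu\in K_p$ be such that $\rho:=\mu-\gamma_p\neq0$, and let $\widehat\rho$ be the Fourier transform of $\rho$. For $t>0$, the formula for the characteristic function of the Cauchy law gives
\[
H(t):=\int_\R\int_\R e^{-t|x-y|}\,\rho(\dint x)\,\rho(\dint y)=\int_\R|\widehat\rho(\xi)|^2\,\frac{t\,\dint\xi}{\pi(t^2+\xi^2)}>0.
\]
For $z\geq0$ and $\eps>0$ we have $\log(z+\eps)=\log\eps+\int_0^\infty(1-e^{-tz})e^{-\eps t}\,t^{-1}\dint t$. Applying this and Tonelli's theorem to each term on the left below, we find
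\[
2\Sigma_\eps(\mu,\gamma_p)-\Sigma_\eps(\gamma_p)-\Sigma_\eps(\mu)=\int_0^\infty H(t)\,e^{-\eps t}\,\frac{\dint t}t.
\]
For $\eps\leq1$ the right-hand side is at least its value $\delta>0$ at $\eps=1$. Letting $\eps\downarrow0$ and using \eqref{eq:mixed}, we obtain $\Sigma(\mu)\leq2\sigma_p-\sigma_p-\delta<\sigma_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:upper} and \ref{prop:lower} with $F=G=\cM(\R)$, together with Lemma \ref{lem:ullman}, show that
\[
\lim_{n\to\infty}\frac1{n^2}\log V_n(\cM(\R))=\frac\beta2\sigma_p.
\]
By \eqref{eq:ratio}, subtracting this limit from the estimates of the two propositions gives the upper and the lower bound of the LDP. (Measures with $\mathscr I(\mu)=+\infty$ play no role in the lower bound.) The function $\mathscr I$ is non-negative by Lemma \ref{lem:ullman}. By Lemma \ref{lem:compact}, its level sets are closed subsets of the compact set $K_p$.
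\end{proof}

\section{Proof of Corollary \ref{cor:LLN}}\label{sec:LLN}

Let $G$ be an open neighborhood of $\gamma_p$. The function $\mathscr I$ has compact level sets and, by Lemma \ref{lem:ullman}, vanishes only at $\gamma_p$. Its infimum over the complement of $G$ is therefore positive, and Theorem \ref{thm:main} gives $\sum_n\Pro[\mu_n\notin G]<+\infty$. It remains to apply the Borel--Cantelli lemma to each $G$ in a countable neighborhood base at $\gamma_p$.\qed

\section{Proof in the non self-adjoint case}\label{sec:nsa}

We now prove Theorem \ref{thm:nsa}. By \cite[Proposition 4.1.3]{AGZ} and the substitution $x_i=s_i^2$, the image of Lebesgue measure on $\Mat_n(\F_\beta)$ under $A\mapsto(s_1^2(A),\ldots,s_n^2(A))$ is a constant multiple of $\Delta(x)^\beta\omega(x)\,\dint x$ on $W_n$, where
\[
\omega(x):=\prod_{i=1}^nx_i^{\beta/2-1}\,\ind_{\{x_i>0\}}.
\]
So \eqref{eq:ratio} holds on $\cM(\R_+)$ for the measures in the theorem, once $p$ is replaced by $p/2$ in the definitions of $\|\cdot\|$, $B_n$ and $\Phi$, and the factor $\omega$ is inserted into $V_n$. This factor is negligible in both bounds. In \eqref{eq:upper}, the volume of the cube is replaced by
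\[
\int_{[0,n^{2/p}]^n}\omega(x)\,\dint x=\Big(\frac2\beta\,n^{\beta/p}\Big)^n=e^{o(n^2)}.
\]
In \eqref{eq:lower}, the quantiles of $\mu\in\cM(\R_+)$ are non-negative, so all coordinates of points $y\in E_n$ lie in $[1/(nr_n),n^{2/p}]$. Hence $L(\Phi(y))\in\cM(\R_+)$ and $\omega(y)\geq e^{-O(n\log n)}$, uniformly on $E_n$. Consequently, Propositions \ref{prop:upper} and \ref{prop:lower} hold on $\cM(\R_+)$ with the compact set $K^+:=K_{p/2}\cap\cM(\R_+)$ in place of $K_p$.

For the constant we symmetrize as in \cite[Section 8]{KPT}. The elements $\mu$ of $K^+$ are exactly the images under $x\mapsto x^2$ of the symmetric measures $\nu\in K_p$. From $\log|x^2-y^2|=\log|x-y|+\log|x+y|$ we get $\Sigma(\mu)=2\Sigma(\nu)$. Since $\gamma_p$ is symmetric, Lemma \ref{lem:ullman} gives $\max_{K^+}\Sigma=2\sigma_p$, and we conclude as in the proof of Theorem \ref{thm:main}.\qed

\end{document}
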